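\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{(\bigoplus_n\ell_\infty^n)_{\ell_1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Cylindrical Ornstein-Uhlenbeck processes\\ and the geometry of Banach spaces}
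\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Applebaum and Riedle solved the linear stochastic Cauchy problem, in the cylindrical sense, for L\'evy noise with weak second moments. We give a necessary and sufficient condition for solvability which applies to every cylindrical L\'evy process, every strongly continuous semigroup and all separable Banach spaces, and we prove uniqueness. We then identify, for each $p\ge0$, the spaces in which weak $p$-th moments of the noise guarantee a solution. These are all spaces if $p>1$, the spaces not containing $\HS$ if $p=1$, and the spaces of finite cotype if $p<1$ or if no moment is assumed. In spaces of finite cotype, weak and mild solutions coincide. In every other space with a Schauder basis there is a mild solution which is not a weak solution.
\end{abstract}

\section{Introduction}

Linear evolution equations with additive noise are the starting point of the theory of stochastic partial differential equations. In abstract form they read
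\begin{equation}\label{cauchy}
dY(t)=AY(t)\,dt+C\,dL(t),\qquad Y(0)=Y_0,
\end{equation}
where $A$ generates a strongly continuous semigroup $S$ on a Banach space $V$, the noise $L$ is a cylindrical process in a Banach space $U$, and $C:U\to V$ is bounded. For Gaussian noise, Brze\'zniak and van Neerven \cite{BN} characterised the existence of $V$-valued solutions in arbitrary separable spaces. Applebaum and Riedle \cite{AR} introduced general cylindrical L\'evy processes and allowed the solution to be cylindrical as well. Their existence theorem \cite[Theorem 5.4]{AR} requires weak second moments and a covariance operator with values in $U$.

Later work has removed the moments in Hilbert spaces. There Kumar and Riedle \cite{KR} proved a stochastic Fubini theorem for arbitrary noise and deduced the equivalence of weak and mild solutions, and Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} have treated semilinear equations. In Banach spaces, Riedle \cite{R} defined the stochastic convolution for arbitrary noise and studied when it is a $V$-valued random variable. Kosmala and Riedle \cite{KoR} obtained mild solutions under conditions on the moments, the variation of the noise and the spaces. To our knowledge it has remained open whether the convolution solves \eqref{cauchy} for general noise in a Banach space.

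This paper answers that question. Theorem \ref{th.criterion} characterises solvability, without any moment or geometric hypothesis, by an integral test for the jumps of $L$, and shows that the solution is unique. Theorem \ref{th.geometry} determines the exact range of the theorem of Applebaum and Riedle. For $Y_0=0$, every equation driven by a noise in $U$ with weak $p$-th moments is solvable if and only if
\begin{itemize}
\item $p>1$ and $U$ is arbitrary, or
\item $p=1$ and $U$ has no subspace isomorphic to $\HS$, or
\item $0\le p<1$ and $U$ has finite cotype.
\end{itemize}
Here $p=0$ means that no moment is assumed. As a consequence, the equivalence of weak and mild solutions extends from Hilbert spaces to all spaces of finite cotype, and to no other space with a Schauder basis.

Several ingredients go back to earlier work. Section \ref{se.ac} is close to the study of mixed moving averages by Basse-O'Connor and Rosi\'nski \cite{BR}. Their sufficient condition for absolute continuity corresponds to our test with an empty exceptional set, and we follow them in symmetrising and removing large jumps. Uniqueness rests on the Phragm\'en--Doetsch inversion formula \cite[Section 2.3]{ABHN}. The space $\HS$ enters through the theorem of Hagler and Stegall \cite{HS}, and Lemma \ref{le.one} uses a tree construction in their tradition. Lemma \ref{le.cotype} is a factorisation result of Maurey's type \cite{M}. Proposition \ref{pr.cauchy} exploits the logarithmic term in the integrability criterion for $1$-stable processes \cite[Chapter 11]{ST}.

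In section 2 we collect what we need about cylindrical L\'evy processes. Section 3 contains the test for absolute continuity, section 4 applies it to \eqref{cauchy}, and section 5 is devoted to the geometry of the spaces.

\medskip
Notation and Terminology: $U$ and $V$ are separable real Banach spaces. The probability space $(\Omega,\F,P)$ is complete and carries a filtration $\{\F_t\}$ containing the null sets. We write $L^0(P)$ for the space of real random variables with the topology of convergence in probability. The space $U$ has \emph{finite cotype} if there are $q,c<\infty$ such that $(\sum\norm{u_i}^q)^{1/q}\le c\,E\norm{\sum\sigma_iu_i}$ for all finite sequences $(u_i)$ in $U$, where the $\sigma_i$ are independent random signs.

\section{Cylindrical L\'evy processes}

A \emph{cylindrical random variable} in $U$ is a linear map $\xi:U^*\to L^0(P)$. We call it \emph{continuous} if it is continuous for the norm of $U^*$; it then maps bounded sets to sets which are bounded in probability. It is of \emph{weak order} $p>0$ if its range lies in $L^p(P)$, and weak order $0$ is no restriction. By the closed graph theorem, a continuous $\xi$ of weak order $p$ is continuous into $L^p(P)$. We put $C\xi:=\xi\circ C^*$.

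As in \cite{R,KR}, a \emph{cylindrical L\'evy process} in $U$ is a family $(L(t):t\ge0)$ of continuous cylindrical random variables such that $(L(t)a_1,\dots,L(t)a_n)$ is a L\'evy process with respect to $\{\F_t\}$ for all $a_1,\dots,a_n\in U^*$. Its weak order is that of $L(1)$.

We use the truncation function $h(y)=(-1)\vee y\wedge1$. The \emph{size} of an infinitely divisible law on $\R$ with characteristics $(\gamma,\sigma^2,\mu)$ is
\[
\abs{\gamma}+\sigma^2+\int_\R(y^2\wedge1)\,\mu(dy).
\]
The size is continuous under weak convergence \cite[Theorem 8.7]{Sato}, and hence bounded on tight families. It follows that the symbol $\Psi$, defined by $Ee^{iL(t)a}=e^{t\Psi(a)}$, is bounded on bounded subsets of $U^*$. It is also continuous.

For a step function $\phi=\sum_j\one_{(t_j,t_{j+1}]}a_j$ with values in $U^*$ put $\int_0^T\phi\,dL=\sum_j(L(t_{j+1})-L(t_j))a_j$. Then
\begin{equation}\label{char}
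E\exp\Big(i\int_0^T\phi\,dL\Big)=\exp\Big(\int_0^T\Psi(\phi(s))\,ds\Big).
\end{equation}
Therefore the integral extends linearly to uniform limits of step functions, and \eqref{char} remains true; see \cite[Section 5]{R}. The integrals of a uniformly bounded family are bounded in probability. They tend to zero along a uniformly bounded sequence which tends to zero almost everywhere.

\begin{lemma}\label{le.jump}
For each separable subspace $U_0\subseteq U^*$ there are a $\sigma$-finite measure space $(M,\nu)$ and a linear map $J:U_0\to L^0(\nu)$ such that, for all $a_1,\dots,a_n\in U_0$, the L\'evy measure of $(L(1)a_1,\dots,L(1)a_n)$ is the restriction to $\R^n\setminus\{0\}$ of the image of $\nu$ under $(Ja_1,\dots,Ja_n)$. Every such $J$ is continuous for convergence in measure.
\end{lemma}

\begin{proof}
The last assertion holds because the size of $L(1)a$ tends to zero as $a\to0$. Let $(a_j)$ be dense in $U_0$, and take c\`adl\`ag versions of the processes $L(\cdot)a_j$. Let $\nu$ be the intensity of the jumps of $(L(\cdot)a_j)_{j\in\N}$ on $M=\R^\N\setminus\{0\}$, and let $Ja_j$ be the $j$-th coordinate. This defines $J$, with the required property, on the span of the $a_j$. Extend $J$ by continuity in measure. The property is preserved, since both the L\'evy measures and the image measures converge vaguely on $\R^n\setminus\{0\}$.
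\end{proof}

We call $(M,\nu,J)$ a \emph{jump representation} of $L$ on $U_0$.

\section{Absolutely continuous paths}\label{se.ac}

We say that a real process is \emph{absolutely continuous} if it has a modification whose paths are absolutely continuous on compact intervals. For a function $z$ on $[0,T]$ and an interval $I\subseteq[0,T]$, let $\Delta_Iz$ be the difference quotient of $z$ over $I$. Let $D_nz$ be the step function which equals $\Delta_Iz$ on each of the $2^n$ dyadic subintervals $I$ of $[0,T]$. The sequence $(D_nz)$ is a martingale on $[0,T]$, and we write $\norm{\cdot}_1$ for the norm of $L^1[0,T]$.

If $Z$ is continuous in probability, then it is absolutely continuous on $[0,T]$ if and only if $(D_nZ)$ converges in $L^1[0,T]$ in probability. So the property depends only on the finite-dimensional distributions, and it is invariant under an equivalent change of measure. By martingale convergence it holds whenever $(D_nZ)$ is uniformly integrable on $[0,T]\times\Omega$. In particular, it holds for indefinite Bochner integrals in $L^1(P)$ and for Lipschitz functions into $L^p(P)$ with $p>1$.

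\begin{definition}\label{de.test}
A family $(\phi_t:t\in[0,T])$ of measurable functions on a $\sigma$-finite measure space $(M,m)$ \emph{passes the integral test} if there are a measurable $k:[0,T]\times M\to\R$, with $k(\cdot,x)\in L^1[0,T]$ for all $x$, and a set $B\subseteq M$ with $m(B)<\infty$, such that $\phi_t=\int_0^tk(r,\cdot)\,dr$ $m$-a.e.\ for each $t$ and
\begin{equation}\label{test}
\int_{B^c}\int_0^T\big(\abs{k(t,x)}\wedge k(t,x)^2\big)\,dt\,m(dx)<\infty .
\end{equation}
\end{definition}

\begin{lemma}\label{le.id}
Let $(Z(t):t\in[0,T])$ be an infinitely divisible process with $Z(0)=0$ whose difference quotients are bounded in probability. Suppose that the L\'evy measure of $(Z(t_1),\dots,Z(t_n))$ is always the image of $m$ under $(\phi_{t_1},\dots,\phi_{t_n})$, with the origin removed. Let $Z'$ be an independent copy of $Z$. Then the following are equivalent:
\begin{enumerate}
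\item[{\rm(a)}] $Z$ is absolutely continuous;
\item[{\rm(b)}] $Z-Z'$ is absolutely continuous;
\item[{\rm(c)}] $(\phi_t)$ passes the integral test.
\end{enumerate}
\end{lemma}

\begin{proof}
The sizes of the variables $\Delta_IZ$ are bounded by a constant $K$. Moreover $Z$ is continuous in probability, so $t\mapsto\phi_t$ is continuous in measure. It is clear that (a) implies (b).

(b)$\Rightarrow$(c). If $\eta$ is a symmetric infinitely divisible vector in a finite-dimensional normed space, with L\'evy measure $\mu$, then
\begin{equation}\label{levy}
1-e^{-\mu(\norm{y}>r)}\le2P(\norm{\eta}>r)\qquad\text{for all }r>0.
\end{equation}
Indeed, the left side is the probability that the associated L\'evy process has a jump of norm greater than $r$ before time one. The bound follows from L\'evy's inequality for the largest of its increments over finer and finer partitions.

Put $\tilde Z=Z-Z'$ and $k_n(\cdot,x)=D_n\phi_\cdot(x)$. By \eqref{levy}, applied to $D_n\tilde Z-D_l\tilde Z$, the $L^1[0,T]$-valued functions $k_n$ are Cauchy in $m$-measure. Let $k$ be their limit. For almost every $x$ the martingale $k_n(\cdot,x)$ has a subsequence converging in $L^1$ to $k(\cdot,x)$. Hence it converges to $k(\cdot,x)$ almost everywhere, and $\norm{k_n(\cdot,x)}_1\uparrow\norm{k(\cdot,x)}_1$. The identity $\phi_t=\int_0^tk(r,\cdot)\,dr$ holds for dyadic $t$, and so for all $t$.

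Choose $u$ with $P(\norm{D_n\tilde Z}_1>u)\le1/8$ for all $n$, and put $B=\{x:\norm{k(\cdot,x)}_1>u\}$. Then $m(B)<\infty$ by \eqref{levy}. Let $\eta_n$ be the symmetric infinitely divisible step function, without Gaussian part, whose L\'evy measure is the image of $m|_{B^c}$ under $k_n$ plus its reflection. In law, $D_n\tilde Z$ is the sum of $\eta_n$ and an independent symmetric vector, so $P(\norm{\eta_n}_1>u)\le1/4$. The L\'evy process associated with $\eta_n$ has jumps of norm at most $u$. By L\'evy's inequality it leaves the ball of radius $u$ before time one with probability at most $1/2$. The strong Markov property gives $P(\norm{\eta_n}_1>2ju)\le2^{-j}$, whence $E\norm{\eta_n}_1\le4u$.

For fixed $t$, the jumps of modulus greater than one contribute to $\eta_n(t)$ a compound Poisson variable of rate at most $2K$. The remainder is independent and symmetric. By considering the event of exactly one such jump we obtain
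\[
E\abs{\eta_n(t)}\ge2e^{-2K}\int_{B^c}\abs{k_n(t,x)}\one_{\{\abs{k_n(t,x)}>1\}}\,m(dx).
\]
Since also $\int(k_n(t,x)^2\wedge1)\,m(dx)\le K$, the integral \eqref{test} with $k_n$ in place of $k$ is at most $KT+2ue^{2K}$. Fatou's lemma gives (c).

(c)$\Rightarrow$(a). By \eqref{test} we have $k\one_{B^c}=k'+k''$ with $k'\in L^2(dt\otimes m)$ and $k''\in L^1(dt\otimes m)$. Let $N$ be a Poisson random measure with intensity $m$ and let $\tilde N=N-m$. Let $W$ be an independent centred Gaussian process with the Gaussian covariance of $Z$. For a suitable deterministic function $c$, the process $Z$ has the same finite-dimensional distributions as
\[
c(t)+W(t)+\int_B\phi_t\,dN+\int_{B^c}\phi_t\,d\tilde N .
\]
The process $W$ is Lipschitz in $L^2(P)$. The third term is a finite sum of absolutely continuous functions. The fourth is an indefinite Bochner integral in $L^1(P)$, because integration against $\tilde N$ is bounded from both $L^1(m)$ and $L^2(m)$ into $L^1(P)$. Finally, the first characteristic of $\Delta_IZ$ equals
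\[
\Delta_Ic+\int_Bh(\Delta_I\phi)\,dm+\int_{B^c}\big(h(\Delta_I\phi)-\Delta_I\phi\big)\,dm .
\]
As $\abs{h(y)-y}=(\abs{y}-1)^+$ is convex, Jensen's inequality yields
\[
\abs{\Delta_Ic}\le K+m(B)+\frac1{\abs I}\int_I\int_{B^c}(\abs{k(t,x)}-1)^+\,m(dx)\,dt .
\]
By \eqref{test}, the function $c$ is absolutely continuous too.
\end{proof}

The next result reduces a stochastic convolution to the single cylindrical random variable $L(1)$.

\begin{proposition}\label{pr.conv}
Let $g:[0,\infty)\to U^*$ be locally Lipschitz with $g(0)=0$, and put $X(t)=\int_0^tg(t-s)\,dL(s)$. Let $X'$ be an independent copy of $X$, and let $(M,\nu,J)$ be a jump representation on a subspace containing the range of $g$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $X$ is absolutely continuous;
\item[{\rm(b)}] $X-X'$ is absolutely continuous;
\item[{\rm(c)}] $(L(1)g(t):t\ge0)$ is absolutely continuous;
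\item[{\rm(d)}] $(Jg(t):t\in[0,T])$ passes the integral test for every $T>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{le.id} shows that (c) and (d) are equivalent. Take a jointly measurable version of $(t,x)\mapsto Jg(t)(x)$, which exists by continuity in measure. The difference quotients of $X$ on $[0,T]$ are integrals of uniformly bounded functions, so they are bounded in probability. By \eqref{char}, Lemma \ref{le.id} applies to $X$ with the measure $ds\otimes\nu$ on $[0,T]\times M$ and
\[
\phi_t(s,x)=Jg((t-s)^+)(x).
\]
Thus (a) and (b) are each equivalent to this family passing the test for all $T$.

If (d) holds with $k$ and $B$, then $(\phi_t)$ passes with $k(t-s,x)\one_{\{t>s\}}$ and $[0,T]\times B$. Conversely, suppose that $(\phi_t)$ passes on $[0,T+1]$ with $\bar k$ and $\bar B$. By Fubini's theorem there is an $s\in(0,1)$ with the following properties: the section $\bar B_s$ has finite measure, $\bar k(\cdot,s,\cdot)$ satisfies \eqref{test} off $\bar B_s$, and $Jg((t-s)^+)=\int_0^t\bar k(r,s,\cdot)\,dr$ $\nu$-a.e.\ for all rational $t$. The last identity extends to all $t$ by continuity in measure. Hence (d) holds on $[0,T]$ with $k(r,x)=\bar k(r+s,s,x)$ and $B=\bar B_s$.
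\end{proof}

\section{Cylindrical Ornstein-Uhlenbeck processes}

In \eqref{cauchy}, let $L$ be a cylindrical L\'evy process in $U$, and let $Y_0$ be a continuous, $\F_0$-measurable cylindrical random variable in $V$. In particular $Y_0$ is independent of $L$. Fix $K_0$ and $\omega\ge0$ with $\norm{S(t)}\le K_0e^{\omega t}$. The adjoint semigroup need not be strongly continuous, so for $b\in V^*$ we use the weak$^*$ integrals
\[
G(t)b:=\int_0^tS^*(r)b\,dr,\qquad b_\epsilon:=\epsilon^{-1}G(\epsilon)b .
\]
The function $G(\cdot)b$ is locally Lipschitz with values in $\dom(A^*)$, and
\begin{equation}\label{G}
G(t+\epsilon)b-G(t)b=\epsilon S^*(t)b_\epsilon,\qquad G(t)A^*a=S^*(t)a-a\quad\text{for }a\in\dom(A^*);
\end{equation}
see \cite[Chapter 1]{vN}. For $a$ in the closure of $\dom(A^*)$ the orbit $S^*(\cdot)a$ is norm continuous, and we can define
\begin{equation}\label{voc}
Y^\circ(t)a:=Y_0S^*(t)a+\int_0^tC^*S^*(t-s)a\,dL(s).
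\end{equation}
This is continuous in probability in $t$, and also in $a$.

The following is \cite[Definition 5.2]{AR}. We spell out that the time integral is a pathwise Lebesgue integral, and we add a weak continuity requirement for the sake of uniqueness.

\begin{definition}\label{de.sol}
An adapted cylindrical process $Y$ in $V$ with $Y(0)=Y_0$ is a \emph{weak cylindrical solution} of \eqref{cauchy} if
\begin{enumerate}
\item[{\rm(i)}] each $Y(t)$ is continuous on $\dom(A^*)$ for the graph norm;
\item[{\rm(ii)}] for each $a\in\dom(A^*)$ there is a measurable process $y$ with locally integrable paths such that $y(s)=Y(s)A^*a$ a.s.\ for almost every $s$, and
\[
Y(t)a=Y_0a+\int_0^ty(s)\,ds+L(t)C^*a\qquad\text{a.s.\ for each }t\ge0.
\]
\end{enumerate}
\end{definition}

A process related to $Y(\cdot)b$ as $y$ is related to $Y(\cdot)A^*a$ in (ii) will be called an \emph{integrable version} of $Y(\cdot)b$.

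\begin{definition}
A continuous cylindrical random variable $\xi$ in $V$ is \emph{admissible} if $(\xi G(t)b:t\ge0)$ is absolutely continuous for every $b\in V^*$.
\end{definition}

Every $V$-valued random variable $\eta$ is admissible, since $\scapro{\eta}{G(t)b}=\int_0^t\scapro{S(r)\eta}{b}\,dr$.

\begin{theorem}\label{th.criterion}
The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] the problem \eqref{cauchy} has a weak cylindrical solution;
\item[{\rm(b)}] $Y_0$ and $CL(1)$ are admissible;
\item[{\rm(c)}] $Y_0$ is admissible and, for all $b\in V^*$ and $T>0$, the family $(JC^*G(t)b:t\in[0,T])$ passes the integral test. Here $J$ is any jump representation of $L$ on a subspace containing the range of $C^*G(\cdot)b$.
\end{enumerate}
Every solution satisfies $Y(t)a=Y^\circ(t)a$ for all $a\in\dom(A^*)$ and $t\ge0$. For each $b\in V^*$ and almost every $t$ it satisfies
\begin{equation}\label{limit}
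Y(t)b=\lim_{\epsilon\downarrow0}Y^\circ(t)b_\epsilon\qquad\text{in probability}.
\end{equation}
Suppose that {\rm(b)} holds, and that $Y_0$ is $V$-valued or $S^*$ is strongly continuous. Then the limit \eqref{limit} exists for all $t$ and $b$ and is continuous in $b$. It defines the unique solution for which every process $Y(\cdot)b$ is continuous in probability.
\end{theorem}

For the proof we put
\[
X_b(t):=\int_0^tC^*G(t-s)b\,dL(s),\qquad \Xi_b(t):=Y_0G(t)b+X_b(t).
\]
From \eqref{G} we obtain, for $a\in\dom(A^*)$ and $b\in V^*$,
\begin{align}
\Xi_{A^*a}(t)&=Y^\circ(t)a-Y_0a-L(t)C^*a,\label{xi1}\\
\frac{\Xi_b(t+\epsilon)-\Xi_b(t)}{\epsilon}&=Y^\circ(t)b_\epsilon+\int_t^{t+\epsilon}\epsilon^{-1}C^*G(t+\epsilon-s)b\,dL(s).\label{xi2}
\end{align}
The last integrand is bounded uniformly in $\epsilon\le1$, so its integral tends to zero as $\epsilon\downarrow0$.

\begin{lemma}\label{le.rep}
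If $Y$ is a weak cylindrical solution and $b\in V^*$, then $Y(\cdot)b$ has an integrable version $y$, and $\int_0^ty(s)\,ds=\Xi_b(t)$ a.s.\ for each $t$.
\end{lemma}

\begin{proof}
For $\lambda\ge\omega+1$ put $a_\lambda=\int_0^\infty e^{-\lambda r}S^*(r)b\,dr$. Then $A^*a_\lambda=\lambda a_\lambda-b$, and the $a_\lambda$ are bounded in the graph norm. By (ii), $Y(\cdot)a_\lambda$ has a c\`adl\`ag modification $z$, so $Y(\cdot)b$ has an integrable version $y$. Pathwise we have $dz=(\lambda z-y)\,ds+dL(s)C^*a_\lambda$. Solving this scalar equation gives, for $0<t<T$,
\begin{equation}\label{lap}
\int_0^Te^{\lambda(t-s)}y(s)\,ds=Y_0(e^{\lambda t}a_\lambda)+\int_0^TC^*(e^{\lambda(t-s)}a_\lambda)\,dL(s)-Y(T)(e^{\lambda(t-T)}a_\lambda).
\end{equation}
For integers $n\ge\omega+1$ define
\begin{align*}
\kappa_n(u)&:=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{jnu}=1-\exp(-e^{nu}),\\
H_n(u)&:=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{jnu}a_{jn}=\int_0^\infty\kappa_n(u-r)S^*(r)b\,dr .
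\end{align*}
The second series converges in the graph norm, uniformly for $u\le T$. We multiply \eqref{lap} for $\lambda=jn$ by $(-1)^{j-1}/j!$ and sum over $j$. By the continuity of $Y_0$, of the integral and of $Y(T)$,
\[
\int_0^T\kappa_n(t-s)y(s)\,ds=Y_0H_n(t)+\int_0^TC^*H_n(t-s)\,dL(s)-Y(T)H_n(t-T).
\]
Since $\abs{\kappa_n(u)-\one_{\{u>0\}}}\le e^{-n\abs u}$, we have $H_n(u)\to G(u^+)b$ in norm, uniformly for $u\le T$. The graph norm of $H_n(t-T)$ is at most a constant times $\exp(e^{n(t-T)})-1$, which tends to zero. Letting $n\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.criterion}]
Proposition \ref{pr.conv} with $g=C^*G(\cdot)b$ shows that (b) and (c) are equivalent.

Assume (a). By Lemma \ref{le.rep}, $\Xi_b$ is absolutely continuous. Let $X_b'$ be a copy of $X_b$ independent of $Y_0$ and $L$. Then $Y_0G(\cdot)b+X_b'$ has the law of $\Xi_b$, so $X_b-X_b'$ is absolutely continuous. By Proposition \ref{pr.conv}, so are $L(1)C^*G(\cdot)b$ and $X_b$, and hence also $Y_0G(\cdot)b$. This proves (b). Lemma \ref{le.rep} and \eqref{xi1} give $Y(t)a=Y^\circ(t)a$. Lemma \ref{le.rep}, \eqref{xi2} and Lebesgue's differentiation theorem give \eqref{limit}.

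Assume (b). By Proposition \ref{pr.conv} each $\Xi_b$ is absolutely continuous, with derivative $y_b$, say. Put $Y(0)=Y_0$. For $t>0$ define $Y(t)$ by \eqref{limit} on the subspace of those $b$ for which the limit exists, and extend it to a linear map from $V^*$ to the $\F_t$-measurable random variables. Then $Y(t)=Y^\circ(t)$ on $\dom(A^*)$, which gives (i). By \eqref{xi2}, $y_b$ is an integrable version of $Y(\cdot)b$. Now \eqref{xi1} gives (ii).

We turn to the last assertion. If $S^*$ is strongly continuous, the limit is simply $Y^\circ(t)b$. A $V$-valued $Y_0$ contributes $\scapro{S(t)Y_0}{b}$ to the limit, so we may assume that $Y_0=0$. For $\beta\in\R$, \eqref{char} gives
\[
E\exp\big(i\beta Y^\circ(t)(b_\epsilon-b_{\epsilon'})\big)=\exp\Big(\int_0^t\Psi\big(\beta C^*S^*(s)(b_\epsilon-b_{\epsilon'})\big)\,ds\Big).
\]
These functions of $t\in[0,T]$ are Lipschitz, uniformly in $\epsilon,\epsilon'\le1$. As $\epsilon,\epsilon'\to0$ they tend to $1$ for almost every $t$, and therefore uniformly. So $Y^\circ(t)b_\epsilon$ converges in probability, uniformly in $t\le T$, and the limit is continuous in $t$. It is continuous in $b$ because $\norm{b_\epsilon}\le K_0e^\omega\norm b$ for $\epsilon\le1$. Two solutions which are continuous in probability agree for almost every $t$, and hence for all $t$.
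\end{proof}

\begin{remark}
If the cylindrical L\'evy measure of $L$ extends to a $\sigma$-finite Borel measure $\nu$ on $U$, one can take $Ja=\scapro{\cdot}{a}$. The kernel in \eqref{test} is then $k(t,u)=\scapro{S(t)Cu}{b}$.

The exceptional times in \eqref{limit} cannot be avoided. If $\dom(A^*)$ is not dense, a solution remains a solution when we add, at a single time $t>0$, an element of $V^{**}$ vanishing on $\dom(A^*)$.
\end{remark}

Let $Y_0$ be $V$-valued. A \emph{mild solution} is a $V$-valued process $Z$ with $\scapro{Z(t)}{a}=Y^\circ(t)a$ a.s.\ for all $t\ge0$ and $a\in\dom(A^*)$. A \emph{$V$-valued weak solution} is a measurable $V$-valued process which induces a weak cylindrical solution. By Theorem \ref{th.criterion}, every $V$-valued weak solution is mild.

\begin{corollary}\label{co.mild}
A mild solution has a modification which is a $V$-valued weak solution if and only if $CL(1)$ is admissible.
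\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{th.criterion}. Conversely, $b_\epsilon\to b$ weak$^*$, so a mild solution $Z$ induces the solution \eqref{limit}, which is continuous in probability. Take a sequence $(b_j)$ separating the points of $V$, and measurable modifications of the processes $\scapro{Z(\cdot)}{b_j}$. The map $v\mapsto(\scapro{v}{b_j})_j$ is a Borel isomorphism of $V$ onto a Borel subset of $\R^\N$. Its inverse, extended by zero, yields a measurable modification of $Z$.
\end{proof}

\section{Moments and Banach space geometry}

\begin{theorem}\label{th.geometry}
For a separable Banach space $U$ and $p\ge0$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] the problem \eqref{cauchy} with $Y_0=0$ has a weak cylindrical solution for all $V$, $S$ and $C$ and every cylindrical L\'evy process of weak order $p$ in $U$;
\item[{\rm(b)}] $(\xi g(t):t\in[0,T])$ is absolutely continuous for every continuous cylindrical random variable $\xi$ of weak order $p$ in $U$ and every Lipschitz function $g:[0,T]\to U^*$;
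\item[{\rm(c)}] either $p>1$; or $p=1$ and $U$ has no subspace isomorphic to $\HS$; or $p<1$ and $U$ has finite cotype.
\end{enumerate}
\end{theorem}

The proof is completed after Proposition \ref{pr.cauchy}.

\subsection{Sufficient conditions}

We use two standard results; see \cite[Section 5.2 and Chapter 11]{AK}.
\begin{itemize}
\item \emph{Subsequence splitting.} A bounded sequence in $L^1(P)$ has a subsequence $(f_r)$ for which there are events $A_r$ such that $P(A_r)\to0$ and $(f_r\one_{A_r^c})$ is uniformly integrable.
\item \emph{Local reflexivity.} A contraction from a finite-dimensional space into $U^{**}$ can be replaced by an operator into $U$, of norm at most $2$, without changing its pairings with a given finite subset of $U^*$.
\end{itemize}

\begin{lemma}\label{le.one}
Let $\xi:U^*\to L^1(P)$ be bounded and let $g:[0,1]\to U^*$ be Lipschitz. If $\xi g$ is not absolutely continuous, then $U$ has a subspace isomorphic to $\HS$.
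\end{lemma}

\begin{proof}
We may assume that $\norm\xi\le1$ and that $g$ is $1$-Lipschitz. Let $R:L^1[0,1]\to U^*$ be the contraction with $R\one_{[0,t]}=g(t)-g(0)$. For $u\in U$ we have $R^*u\in L^\infty[0,1]$ and $\norm{R^*u}_\infty\le\norm u$.

For $\lambda\in\N$, the functions $\psi_{\lambda,r}(t)=E(\abs{\xi D_rg(t)}-\lambda)^+$, $r\in\N$, form a submartingale on $[0,1]$ bounded by $1$. They converge almost everywhere to some $\psi_\lambda$, and $\int\psi_{\lambda,r}\le\int\psi_\lambda$. If $\psi_\lambda\downarrow0$ almost everywhere, then $(\xi D_rg)$ is uniformly integrable and $\xi g$ is absolutely continuous. Hence there are $\delta>0$ and a set $H$ of positive measure such that
\[
\lim_{r\to\infty}\psi_{\lambda,r}(t)>\delta\qquad\text{for all }t\in H,\ \lambda\in\N .
\]

\emph{Claim.} Let $H_1,\dots,H_m\subseteq H$ have positive measure and let $n\in\N$. Then there is $\Gamma:\ell_\infty^n\to U$ with $\norm\Gamma\le2$ such that $H_l\cap\{R^*\Gamma c>\delta/2\}$ has positive measure for every $l$ and every unit vector $c$.

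Choose a non-dyadic density point $t_l\in H_l$, and let $I_{l,r}$ be the dyadic interval of length $2^{-r}$ containing it. Let $a_{l,r}$ be the image under $R$ of the uniform probability density on $H_l\cap I_{l,r}$. Then $\norm{a_{l,r}-D_rg(t_l)}\to0$. After passing to a subsequence, we have events $A_{l,r}$ such that $P(A_{l,r})\to0$ and $(\one_{A_{l,r}^c}\xi a_{l,r})_r$ is uniformly integrable. By the choice of $H$,
\[
\liminf_{r\to\infty}E\big[\one_{A_{l,r}}\abs{\xi a_{l,r}}\big]\ge\delta .
\]

Order the triples $\alpha=(l,i,\sigma)$ with $l\le m$, $i\le n$ and $\sigma=\pm1$. Select $(a_\alpha,A_\alpha)=(a_{l,r},A_{l,r})$ successively, with $r=r(\alpha)$ increasing fast enough that the integral of $\abs{\xi a_\alpha}$ is
\begin{itemize}
\item greater than $7\delta/8$ over $A_\alpha$;
\item less than $\delta/8$ over $\bigcup_{\beta>\alpha}A_\beta$;
\item less than $\delta/8$ over $(\bigcup_\beta A_\beta)\setminus A_\alpha$.
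\end{itemize}
The last condition can be met by uniform integrability. The sets $A'_\alpha=A_\alpha\setminus\bigcup_{\beta>\alpha}A_\beta$ are disjoint. The integral of $\abs{\xi a_\alpha}$ exceeds $3\delta/4$ over $A'_\alpha$, and is less than $\delta/4$ over the union of the other $A'_\beta$. Define a contraction $\Phi:\ell_\infty^n\to L^\infty(P)$ by
\[
\Phi c=\sum_{\alpha=(l,i,\sigma)}\sigma c_i\,\mathrm{sgn}(\xi a_\alpha)\one_{A'_\alpha}.
\]
Given $l$ and a unit vector $c$, take $\alpha=(l,i,\sigma)$ with $\sigma c_i=1$. Then $E[\Phi c\cdot\xi a_\alpha]>\delta/2$. Local reflexivity, applied to $\xi^*\Phi$ and the $a_\alpha$, gives $\Gamma$ with $\scapro{\Gamma c}{a_\alpha}>\delta/2$. This number is an average of $R^*\Gamma c$ over a subset of $H_l$, which proves the claim.

Let $\mathcal N_n$ be a finite $\delta/8$-net of the unit sphere of $\ell_\infty^n$. By induction, the claim provides operators $\Gamma_n:\ell_\infty^n\to U$ of norm at most $2$ such that all the sets
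\[
H\cap\bigcap_{j\le n}\{R^*\Gamma_jc_j>\delta/2\},\qquad c_1\in\mathcal N_1,\dots,c_n\in\mathcal N_n,
\]
have positive measure. Given $x_j\in\ell_\infty^j$, choose $c_j\in\mathcal N_j$ with $\norm{x_j-\norm{x_j}c_j}\le\delta\norm{x_j}/8$. Evaluating $R^*\sum_j\Gamma_jx_j$ on the corresponding set, we obtain
\[
\frac\delta4\sum_{j\le n}\norm{x_j}\le\Big\lVert\sum_{j\le n}\Gamma_jx_j\Big\rVert\le2\sum_{j\le n}\norm{x_j}.\qedhere
\]
\end{proof}

Nikishin's theorem \cite[Section III.H]{W} states the following. If $\xi$ is a continuous cylindrical random variable, then $\Omega$ is, up to a null set, the union of a sequence of disjoint events $\Omega_l$ for which there are constants $K_l$ with
\begin{equation}\label{nik}
P(\Omega_l\cap\{\abs{\xi a}>\lambda\})\le K_l\norm a/\lambda\qquad\text{for all $a$ and all }\lambda>0.
\end{equation}
The proof of the next lemma is a variant of Maurey's extrapolation argument \cite{M}. It is arranged so that no approximation property is needed.

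\begin{lemma}\label{le.cotype}
If $U$ has finite cotype and $\xi$ is a continuous cylindrical random variable in $U$, then $\xi$ is bounded from $U^*$ to $L^1(Q)$ for some probability measure $Q$ equivalent to $P$.
\end{lemma}

\begin{proof}
It suffices to treat each $\one_{\Omega_l}\xi/K_l$ and to combine the resulting densities. So assume that $P(\abs{\xi a}>\lambda)\le\norm a/\lambda$. By finite cotype there is an $m$ with
\[
\sum_{i=1}^m\norm{u_i}\le\frac m4\max_{\sigma\in\{\pm1\}^m}\Big\lVert\sum_{i=1}^m\sigma_iu_i\Big\rVert\qquad\text{for all }u_1,\dots,u_m\in U .
\]
By the Hahn--Banach theorem in $\ell_\infty^{2^m}(U)$, any $a_1,\dots,a_m$ in the unit ball of $U^*$ can be written as $a_i=\sum_\sigma\sigma_ib_\sigma$ with $\sum_\sigma\norm{b_\sigma}\le m/4$.

Fix $\lambda\in\N$ and put $f_a=\abs{\xi a}\wedge\lambda$. For an event $F$ let $\kappa=\kappa(F)=\sup_{\norm a\le1}E[\one_Ff_a]$. We have
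\[
E[\one_Ff_b]\le\kappa\norm b+1\qquad\text{for all }b\in U^*.
\]
This is clear if $\norm b\ge1$. If $0<\beta=\norm b<1$, the left side is at most $\beta\kappa+\beta\int_\lambda^{\lambda/\beta}u^{-1}du\le\beta\kappa+1$. Since $\max_if_{a_i}\le\sum_\sigma f_{b_\sigma}$, it follows that
\[
E\big[\one_F\max_{i\le m}f_{a_i}\big]\le m\kappa/4+2^m
\]
for all $a_1,\dots,a_m$ in the unit ball.

Now choose such vectors one at a time, for as long as each new one increases $E[\one_F\max_if_{a_i}]$ by more than $\kappa/4+2^m$. This stops after fewer than $m$ choices. If $v$ is the resulting maximum (zero if nothing was chosen), then
\[
\sup_{\norm a\le1}E[\one_F(f_a-v)^+]\le\kappa/4+2^m .
\]
Hence $F'=F\cap\{v\le\kappa/4\}$ satisfies $\kappa(F')\le\kappa/2+2^m$ and $P(F\setminus F')\le4m/\kappa$.

Let $K\ge2^{m+2}$. Starting from $F=\Omega$, repeat this step while $\kappa(F)>K$. Each step multiplies $\kappa$ by at most $3/4$. We therefore arrive at an event $F_\lambda$ with
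\[
\kappa(F_\lambda)\le K,\qquad P(F_\lambda^c)\le\frac{4m}K\sum_{j\ge0}(3/4)^j=\frac{16m}K .
\]
Let $w_K$ be a weak$^*$ cluster point of $(\one_{F_\lambda})_{\lambda\in\N}$ in $L^\infty(P)$. Then $0\le w_K\le1$ and $Ew_K\ge1-16m/K$. By monotone convergence, $E[w_K\abs{\xi a}]\le K\norm a$. The sum of $K^{-2}w_K$ over $K=2^j$, $j\ge m+2$, is almost surely positive, and after normalisation it is the density of $Q$.
\end{proof}

\subsection{Counterexamples}

Let $\xi$ be a continuous cylindrical random variable in $U$. Let $\xi_1,\xi_2,\dots$ be independent copies of it, and let $N$ be an independent Poisson process of rate one. The compound Poisson process
\begin{equation}\label{cp}
L(t)a=\sum_{i\le N(t)}\xi_ia
\end{equation}
is a cylindrical L\'evy process for its own filtration. If $\xi$ is of weak order $p\le1$, then so is $L$. Conditioning on $N(1)=1$ shows that $CL(1)$ can be admissible only if $C\xi$ is.

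\begin{proposition}\label{pr.shift}
Suppose that $U$ has a subspace isomorphic to $\HS$. Let $S$ be the left translation semigroup on $V=C_0[0,\infty)$. Then there are $C$ and $L$, with $L$ of weak order $1$, such that \eqref{cauchy} has no weak cylindrical solution.
\end{proposition}

\begin{proof}
By the theorem of Hagler and Stegall \cite{HS}, the hypothesis is equivalent to $U^*$ containing a complemented copy of $L^1[0,1]$. So there are bounded operators $R:L^1[0,1]\to U^*$ and $\xi:U^*\to L^1[0,1]$ with $\xi R=\Id$. We regard $\xi$ as a cylindrical random variable on the probability space $[0,1]$.

As $U$ is separable, $R$ is given by weak$^*$ integration against a bounded weak$^*$ measurable function $f$. By Lusin's theorem, $f$ is weak$^*$ continuous on a compact set $F$ of positive measure. Extend $f|_F$ by linear interpolation to a bounded, weak$^*$ continuous function $\tilde f:[0,\infty)\to U^*$ with compact support. Let $\tilde R:L^1[0,1]\to U^*$ be the corresponding operator. Put $Cu=\scapro{u}{\tilde f(\cdot)}$ and $b=\delta_0$, so that $C^*G(t)b=\tilde R\one_{[0,t]}$ for $t\le1$.

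Suppose that $\xi\tilde R\one_{[0,t]}=\int_0^ty(s,\cdot)\,ds$ for a measurable $y$ with integrable paths. By Fatou's lemma, $\norm{y(s,\cdot)}_{L^1}$ is essentially bounded in $s$. Hence $\xi\tilde R\phi=\int_0^1\phi(s)y(s,\cdot)\,ds$ for all $\phi\in L^1[0,1]$. Since $\tilde R=R$ on $L^1(F)$, for almost every $x\in F$ we get
\[
\one_{F\cap I}(x)=\int_{F\cap I}y(s,x)\,ds\qquad\text{for all dyadic intervals }I .
\]
Shrinking $I$ to $x$ gives $1=0$. Thus $C\xi$ is not admissible, and Theorem \ref{th.criterion} applies to \eqref{cp}.
\end{proof}

\begin{proposition}\label{pr.cauchy}
Suppose that neither $U$ nor $V$ has finite cotype, and that $V$ has a finite-dimensional Schauder decomposition (for instance a basis). Then there are $S$, $C$ and $L$ such that \eqref{cauchy} with $Y_0=0$ has a mild solution but no weak cylindrical solution. The operators $S(t)$, $t>0$, are compact, and $L$ is of weak order $p$ for every $p<1$. If $U=V$, one can take $C=\Id$.
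\end{proposition}

\begin{proof}
\emph{Parameters.} Let $\pi_j(x)=e^{-x}x^j/j!$, and let $\zeta_j$ and $\zeta_{k,j}$ be independent standard Cauchy variables. Put
\[
\eta_n(s)=\sum_{j=0}^n\pi_j((n+1)s)\zeta_j,\qquad W_n=\int_0^1\abs{\eta_n(s)}\,ds .
\]
For $0<s<s'<1$, the Poisson weights in $\eta_n(s)$ and $\eta_n(s')$ concentrate on disjoint subsets of $\{0,\dots,n\}$. So this pair converges in law to a pair of independent standard Cauchy variables. It follows that $\int_0^1(\abs{\eta_n}\wedge r)\,ds\to E[\abs{\zeta_0}\wedge r]$ in $L^2(P)$ for each $r>0$, and hence $W_n\to\infty$ in probability. Starting from $\theta_0=1$, we can therefore choose $\tau_k$, $n_k$ and $\theta_k$ in turn, for $k\ge1$, such that
\[
\tau_k=\frac1{2\theta_{k-1}},\qquad P(8^{-k}\tau_kW_{n_k}>k)\ge\frac12,\qquad\theta_k=\frac{n_k+1}{\tau_k}.
\]
In particular $\theta_k\ge2\theta_{k-1}$.

\emph{Vectors.} By the Maurey--Pisier theorem \cite{MP}, a space without finite cotype contains almost isometric copies of every $\ell_\infty^n$. This applies to all subspaces of finite codimension in $U$ and $V$. Mazur's construction of basic sequences in $U$, and a blocking of the decomposition of $V$, give biorthogonal systems $(x_{k,j},x^*_{k,j})$ in $U$ and $(y_{k,j},y^*_{k,j})$ in $V$, indexed by $k\ge1$ and $0\le j\le n_k$. They satisfy, for a constant $K$,
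\[
\norm{x^*_{k,j}},\ \norm{y^*_{k,j}}\le K,\qquad
\Big\lVert\sum_jc_jx_{k,j}\Big\rVert,\ \Big\lVert\sum_jc_jy_{k,j}\Big\rVert\le K\max_j\abs{c_j}.
\]
Moreover $Q_ky_{k,j}=y_{k,j}$ and $Q_k^*y^*_{k,j}=y^*_{k,j}$, where the $Q_k$ are the projections of the blocked decomposition.

\emph{The semigroup.} Let $B_kv=\sum_{j=1}^{n_k}\scapro{v}{y^*_{k,j}}y_{k,j-1}$. Then $\norm{B_k^i}\le K^2$ for $i\ge1$, and $B_k^{n_k+1}=0$. Define
\[
S(t)=\sum_ke^{-\theta_kt}Q_k+\sum_k\sum_{i=1}^{n_k}\pi_i(\theta_kt)B_k^i .
\]
The first sum is bounded uniformly in $t$, by summation by parts. For the second, Markov's inequality gives
\[
\sum_{i=1}^{n_k}\pi_i(\theta_kt)\le\min\{\theta_kt,\,1,\,\tau_k/t\}.
\]
The sum of these bounds over $k$ is at most $4$. Indeed, the indices with $\theta_kt\le1$ contribute at most $2$, the next index at most $1$, and the remaining ones at most $1$. On $Q_kV$ we have $S(t)=\exp(\theta_kt(B_k-\Id))$. Hence $S$ is a bounded, strongly continuous semigroup. For $t>0$ both series converge in operator norm, so $S(t)$ is compact.

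\emph{No weak solution.} Put
\begin{gather*}
Cu=\sum_k2^{-k}\sum_j\scapro{u}{x^*_{k,j}}y_{k,j},\qquad b=\sum_k2^{-k}y^*_{k,0},\\
\xi a=\sum_k2^{-k}\sum_j\zeta_{k,j}\scapro{x_{k,j}}{a}.
\end{gather*}
The variable $\xi a$ is Cauchy with scale at most $K\norm a$. So $\xi$ is continuous and of weak order $p$ for all $p<1$. Since $\scapro{S(t)y_{k,j}}{b}=2^{-k}\pi_j(\theta_kt)$, we have
\[
Z(t):=\xi C^*G(t)b=\sum_k8^{-k}Z_k(t),\qquad Z_k(t)=\int_0^t\sum_j\pi_j(\theta_ks)\zeta_{k,j}\,ds .
\]
Consider the seminorm $\mathrm{Var}(z)=\sup_n\norm{D_nz}_1$ for functions on $[0,1]$. The total variation of $Z_k$ on $[0,\tau_k]$ has the law of $\tau_kW_{n_k}$. Changing the sign of one $Z_k$ does not change the law of $Z$, so
\[
P(\mathrm{Var}(Z)>k)\ge\tfrac12P\big(8^{-k}\mathrm{Var}(Z_k)>k\big)\ge\tfrac14\qquad\text{for all }k .
\]
Thus $C\xi$ is not admissible. By Theorem \ref{th.criterion} there is no solution for the noise \eqref{cp}.

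\emph{A mild solution.} Let $r>0$. For all $k$ with $4\tau_k\le r$, the exponential Chebyshev inequality gives
\[
\norm{S(r)y_{k,j}}\le K\sum_{i=0}^{n_k}\pi_i(\theta_kr)\le Ke^{n_k-(1-1/e)\theta_kr}\le Ke^{-(n_k+1)} .
\]
Hence $\sum_{k,j}E\norm{4^{-k}\zeta_{k,j}S(r)y_{k,j}}^{1/2}<\infty$. The series $\Upsilon(r)=\sum_{k,j}4^{-k}\zeta_{k,j}S(r)y_{k,j}$ therefore converges in $V$ almost surely, and $\scapro{\Upsilon(r)}{a}=\xi C^*S^*(r)a$.

Let $T_i$ be the jump times of $N$, and let $\Upsilon_i$ be built from $\xi_i$ in the same way. The identity $\int_0^t\phi\,dL=\sum_{T_i<t}\xi_i\phi(T_i)$ holds for step functions. Conditionally on $N$, it passes to uniform limits. So $\sum_{T_i<t}\Upsilon_i(t-T_i)$ is a mild solution.

Finally, if $U=V$, replace $L$ by $CL$ and $C$ by $\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.geometry}]
(c)$\Rightarrow$(b). For $p>1$ the process $\xi g$ is Lipschitz in $L^p(P)$. For $p=1$ apply Lemma \ref{le.one}. A space of finite cotype cannot contain $\HS$, so for $p<1$ we may apply Lemma \ref{le.one} under the measure $Q$ of Lemma \ref{le.cotype}.

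(b)$\Rightarrow$(a). Take $\xi=L(1)$ and $g=C^*G(\cdot)b$, and use Theorem \ref{th.criterion}.

(a)$\Rightarrow$(c). This is Proposition \ref{pr.shift} for $p=1$, and Proposition \ref{pr.cauchy} with $V=c_0$ for $p<1$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{co.final}\hfill
\begin{enumerate}
\item[{\rm(a)}] If $V$ has finite cotype or $S$ is analytic, then \eqref{cauchy} has a weak cylindrical solution for every $L$ and every continuous $Y_0$.
\item[{\rm(b)}] Let $Y_0$ be $V$-valued. Suppose that $U$ or $V$ has finite cotype, or that $S$ is analytic, or that $L$ is of weak order $p>1$. Then \eqref{cauchy} has a unique weak cylindrical solution which is continuous in probability. Moreover, every mild solution has a modification which is a $V$-valued weak solution.
\item[{\rm(c)}] Let $U=V$ have a finite-dimensional Schauder decomposition and let $C=\Id$. Each of the two conclusions of {\rm(b)} holds for all $S$ and $L$ if and only if $V$ has finite cotype.
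\end{enumerate}
\end{corollary}

\begin{proof}
If $V$ has finite cotype, Theorem \ref{th.geometry}(b), applied in $V$, shows that every continuous $\xi$ in $V$ is admissible. We show that the same holds if $S$ is analytic.

Fix $T$ and $b$, and put $g=G(\cdot)b$. Below, $c$ denotes constants which may change. The bound $\norm{AS(t)}\le c/t$ on $(0,T]$ gives $\norm{S^*(t)b-S^*(s)b}\le c(t-s)/s$ for $0<s<t\le T$. Together with the boundedness of $S^*(\cdot)b$, this shows that $D_{n+1}g-D_ng$ takes values $\pm d_{n,j}$ on the $j$-th dyadic interval of generation $n$, where $\norm{d_{n,j}}\le c/j$. By \eqref{nik} we have $E[\one_{\Omega_l}\abs{\xi a}^{2/3}]\le c\norm a^{2/3}$. Thus
\[
E\big[\one_{\Omega_l}\norm{\xi(D_{n+1}g-D_ng)}_1^{2/3}\big]\le c\,2^{-2n/3}\sum_{j\le2^n}j^{-2/3}\le c\,2^{-n/3}.
\]
So $(\xi D_ng)$ converges in $L^1[0,T]$ almost surely, and $\xi$ is admissible.

Now (a) and (b) follow from Theorems \ref{th.criterion} and \ref{th.geometry} and Corollary \ref{co.mild}. Part (c) follows from (b) and Proposition \ref{pr.cauchy}.
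\end{proof}

\begin{example}
The three classes in Theorem \ref{th.geometry} are distinct. In $L^q[0,1]$ with $1\le q<\infty$, no moment is needed. The space $c_0$ and the reflexive space $(\bigoplus_n\ell_\infty^n)_{\ell_2}$ do not contain $\ell_1$ and do not have finite cotype. In these spaces weak order $1$ suffices and no smaller order does. In $C[0,1]$, which contains every separable space, each order $p>1$ suffices but order $1$ does not.
\end{example}

\begin{remark}
The noise in \cite[Theorem 5.4]{AR} is of weak order $2$, so it always satisfies the condition of Theorem \ref{th.criterion}. The initial condition is only assumed there to be continuous. With the time integral understood pathwise, this is enough if $V$ has finite cotype, but not in general. Indeed, $C\xi$ in Proposition \ref{pr.cauchy} is a continuous initial condition which is not admissible, and $V$ may be taken reflexive.
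\end{remark}

\begin{remark}
Theorems \ref{th.criterion} and \ref{th.geometry} need no structural assumption on the separable spaces. In Proposition \ref{pr.cauchy} and Corollary \ref{co.final}(c), the decomposition serves only to build a semigroup on the prescribed space $V$. We do not know whether it can be omitted there.
\end{remark}

\end{document}
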